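\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hs}{\mathrm H^1}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lin}{{\rm lin}}

\title[Symmetry breaking before linear instability]{Sobolev inequalities on slabs and waveguides:\\ symmetry breaking before linear instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Dolbeault, Esteban and Loss, the optimizers of the subcritical Sobolev inequalities on $\R\times\Sp^m$ are constant along the sphere exactly as long as the symmetric solution is linearly stable. We show that this criterion is false on $\R^n\times\Sp^m$ for every $n\ge2$ and every $m\ge1$. For exponents close to the critical one, symmetry is lost strictly earlier, through a first order transition. In particular, the critical width of Berestycki and Wei for least energy solutions in a slab can be smaller than the bifurcation length, in every dimension $d\ge3$. The proof rests on a sharp general bound: on any complete manifold, an optimizer of a Sobolev inequality with exponent $p$ has at most $\frac{2p}{p-2}+1$ independent zero modes, and equality forces an associated conformal metric to be locally round.
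\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result (I)}\label{Sec:Intro}

A variational problem with a symmetry and a parameter comes with two thresholds. At the first one, the best symmetric function ceases to be a global minimizer. At the second one, its second variation acquires a negative direction. The second threshold is found by solving an eigenvalue problem, but it is the first one that governs the optimal constant. One would therefore like to know when they agree.

We study this question on waveguides. Let $M$ be a closed connected Riemannian manifold of dimension $m\ge1$, with its volume measure normalized to be a probability measure, and let $\lambda_1$ be the first positive eigenvalue of $-\Delta_M$. For $n\ge1$, set $d:=n+m$ and $2^*:=2d/(d-2)$, with $2^*=\infty$ if $d=2$. For $\Lambda>0$ and a finite exponent $p\in(2,2^*]$, we denote by $C_{\Lambda,p}$ the best constant in
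\begin{equation}\label{GNS}\tag{GNS}
\int_{\R^n\times M}\big(|\nabla u|^2+\Lambda\,u^2\big)\,dx\,dy\ge C_{\Lambda,p}\left(\int_{\R^n\times M}|u|^p\,dx\,dy\right)^{2/p}.
\end{equation}
A function is called \emph{symmetric} if it does not depend on $y\in M$, and $C^\star_{\Lambda,p}$ is the best constant among symmetric functions. Up to translations and multiples, $C^\star_{\Lambda,p}$ is attained only by
\[
u_\Lambda(x)=\Lambda^{\frac1{p-2}}\,Q\big(\sqrt\Lambda\,x\big)\,,
\]
where $Q$ is the positive radial solution in $\Hs(\R^n)$ of
\begin{equation}\label{Q}
-\Delta Q+Q=Q^{p-1}\,;
\end{equation}
see Appendix~\ref{App}. Let $-\mu<0$ be the lowest eigenvalue of
\[
\mathcal L:=-\Delta+1-(p-1)\,Q^{p-2}\quad\text{in}\quad\mathrm L^2(\R^n)\,.
\]
The two thresholds are
\[
\Lambda_\star(p):=\sup\big\{\Lambda>0\,:\,C_{\Lambda,p}=C^\star_{\Lambda,p}\big\}\quad\text{and}\quad\Lambda_\lin(p):=\frac{\lambda_1}\mu\,,
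\]
with the convention $\sup\emptyset=0$. As we recall in Section~\ref{Sec:Prelim}, one has $C_{\Lambda,p}=C^\star_{\Lambda,p}$ if and only if $\Lambda\le\Lambda_\star$. The function $u_\Lambda$ is a local minimizer if $\Lambda<\Lambda_\lin$ and is linearly unstable if $\Lambda>\Lambda_\lin$. In particular $\Lambda_\star\le\Lambda_\lin$.

For $n=1$ and $M=\Sp^m$, Inequality~\eqref{GNS} is the Caffarelli-Kohn-Nirenberg inequality in cylindrical variables. Symmetry breaking was discovered by Catrina and Wang~\cite{CW}, and Felli and Schneider~\cite{FS} computed $\Lambda_\lin=4m/(p^2-4)$. Dolbeault, Esteban and Loss~\cite{DEL} then proved that
\begin{equation}\label{DEL}
\Lambda_\star(p)=\Lambda_\lin(p)\quad\text{for all}\quad p\in(2,2^*)\,.
\end{equation}
Recently, linear instability has also been shown to give the exact threshold for the $\mathrm L^p$ version~\cite{FLZ} and for a second order version~\cite{DTWW} of these inequalities.

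For general $n$ and $M=\Sp^1$, the problem is that of least energy solutions in a slab with Neumann boundary conditions. Dancer~\cite{Dancer} found periodic solutions which bifurcate from $Q$ at $\Lambda_\lin$, and the threshold $\Lambda_\star$ was introduced by Berestycki and Wei~\cite{BW}. For general $M$, the analogous threshold for ground states of the nonlinear Schr\"odinger equation with prescribed mass is due to Terracini, Tzvetkov and Visciglia~\cite{TTV}. The method of~\cite{DEL} is tied to the explicit form of $Q$ on the line, and one is left with the following problem.

\medskip
\centerline{\emph{Does linear stability characterize symmetry on $\R^n\times\Sp^m$ when $n\ge2$?}}
\medskip

\noindent The answer is negative in all dimensions.

\begin{theorem}\label{Thm:Sphere}
Let $n\ge2$, $m\ge1$ and $M=\Sp^m$. There is an exponent $p_\star\in(2,2^*)$ with the following properties.
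\begin{enumerate}
\item[\rm(i)] If $p_\star<p\le2^*$, then $\Lambda_\star(p)<\Lambda_\lin(p)$. For $\Lambda$ strictly between these two values, $u_\Lambda$ is a local minimizer but not a global one.
\item[\rm(ii)] If $p_\star<p<2^*$, then $\Lambda_\star(p)>0$ and the transition is of first order: at $\Lambda=\Lambda_\star(p)$ there are both symmetric and non-symmetric optimizers, and $\Lambda\mapsto C_{\Lambda,p}$ is not differentiable.
\end{enumerate}
Consequently,~\eqref{DEL} holds on $\R^n\times\Sp^m$ if and only if $n=1$.
\end{theorem}

Let us spell out the case $m=1$. In the slab $\Sigma_L:=\R^{d-1}\times(0,L)$, consider
\begin{equation}\label{slab}
-\Delta u+u=u^{p-1}\,,\quad u>0\quad\text{in }\Sigma_L\,,\qquad\partial_yu=0\quad\text{on }\partial\Sigma_L\,.
\end{equation}
A least energy solution is one that minimizes $\|u\|_{\Hs(\Sigma_L)}/\|u\|_{\mathrm L^p(\Sigma_L)}$. The solution $Q(x)$ loses its stability at the bifurcation length $L=\pi/\sqrt\mu$.

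\begin{corollary}\label{Cor:Slab}
Let $d\ge3$ and $p_\star<p<2^*$, with $p_\star$ as in Theorem~\ref{Thm:Sphere} for $(n,m)=(d-1,1)$. There is an $L_\star<\pi/\sqrt\mu$ such that $Q$ is a least energy solution of~\eqref{slab} if and only if $L\le L_\star$. Moreover, the equation $-\Delta u+u=u^{p-1}$ has positive solutions on $\R^d$ which decay in $x$ and are non-constant and periodic in $y$, with a period smaller than $2\pi/\sqrt\mu$.
\end{corollary}

Gaps between the two thresholds are known in other problems. For Caffarelli-Kohn-Nirenberg inequalities with an additional interpolation parameter, Dolbeault, Esteban, Tarantello and Tertikas~\cite{DETT} obtained one by a comparison with a Euclidean constant. The work of Pedrosa and Ritor\'e~\cite{PR} on the isoperimetric problem in slabs of large dimension is in a similar vein. Here neither $C^\star_{\Lambda,p}$ nor $\mu$ is explicit, and our proof does not estimate either of them.

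\section{Counting zero modes and main result (II)}\label{Sec:Main}

The mechanism behind Theorem~\ref{Thm:Sphere} is that, at $\Lambda=\Lambda_\lin$, the function $u_\Lambda$ is too degenerate to be an optimizer. We now make this precise in a general setting.

Let $(X,g)$ be a complete connected Riemannian manifold of dimension $d\ge3$, compact or not, and let $2<p\le2^*$. Let $V$ be a smooth bounded function. We assume that $\int_X(|\nabla w|^2+V\,w^2)$ is equivalent to $\|w\|_{\Hs(X)}^2$ and that the best constant $C$ in
\begin{equation}\label{S}
\int_X\big(|\nabla w|^2+V\,w^2\big)\ge C\,\|w\|_p^2\quad\forall\,w\in\Hs(X)
\end{equation}
is positive. An optimizer $u$ is smooth (see~\cite{Trudinger} if $p=2^*$) and has a strict sign. We always normalize it so that
\begin{equation}\label{EL}
u>0\,,\quad-\Delta u+V\,u=u^{p-1}\,,\quad\text{and hence}\quad C=\|u\|_p^{p-2}\,.
\end{equation}
Its space of \emph{zero modes} is
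\[
\mathcal Z(u):=\big\{z\in\Hs(X)\,:\,-\Delta z+V\,z=(p-1)\,u^{p-2}\,z\big\}\,.
\]
Throughout the paper we write
\[
N:=\frac{2\,p}{p-2}
\]
for the real number which is the dimension in which $p$ would be critical. Thus $N\ge d$, with equality if and only if $p=2^*$.

\begin{theorem}\label{Thm:Modes}
If $u$ is an optimizer for~\eqref{S}, then
\[
\dim\mathcal Z(u)\le N+1\,.
\]
If equality holds, then $p=2^*$ and $X$, endowed with the metric $\overline g:=\frac{p-2}N\,u^{p-2}\,g$, admits a local isometry into the unit sphere $\Sp^d$.
\end{theorem}

The bound is attained by the conformal Sobolev inequality on $\Sp^d$, where the zero modes of the constant optimizer are the $d+1$ coordinate functions. In any other conformal class of positive Yamabe constant on a closed manifold, Theorem~\ref{Thm:Modes} shows that a Yamabe minimizer has at most $d$ independent zero modes.

Let us return to $\R^n\times M$ and denote by $k$ the multiplicity of $\lambda_1$. At $\Lambda=\Lambda_\lin$, the function $u_\Lambda$ has $n$ zero modes due to translations and $k$ transverse ones. This leads to the general form of our main result.

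\begin{theorem}\label{Thm:Main}
Assume that $d\ge3$ and $k\ge m+1$. If $n=1$, assume also that $M$ is not a round sphere. Let
\[
p_0:=2+\frac4{n+k-3}\le2^*\,.
\]
Then Properties {\rm(i)} and {\rm(ii)} of Theorem~\ref{Thm:Sphere} hold on $\R^n\times M$ for some $p_\star\in(2,p_0)$.
\end{theorem}

Spheres are the borderline case $k=m+1$, $p_0=2^*$, so they require the equality statement of Theorem~\ref{Thm:Modes}. For the torus $\mathbb T^m=(\Sp^1)^m$ we have $k=2m$. For instance, $p_0=4$ on $\R\times\mathbb T^2$, so the theorem applies to the cubic Schr\"odinger equation on this waveguide. For slabs of large dimension we also obtain an explicit range.

\begin{theorem}\label{Thm:Explicit}
Let $M=\Sp^1$, $n\ge2$, $2<p\le2^*$ and $\gamma:=N-n\ge1$. If $N>6$ and
\begin{equation}\label{Cond}
\frac{\sqrt{3\,\gamma}}2\,\frac{N+2}{N-2}+\frac{\gamma+4}{\sqrt{N-6}}+\frac{2\,\gamma}N<2\,,
\end{equation}
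then $\Lambda_\star(p)<\Lambda_\lin(p)$, and the transition is of first order if $p<2^*$. Condition~\eqref{Cond} holds for all $p\in[2+\frac4d,2^*]$ if $n\ge250$, and for all $p\in[2+\frac4{d+2},2^*]$ if $n$ is large enough.
\end{theorem}

Several ingredients of the proof have a history. Expansions beyond second order around a degenerate optimizer were used by Rothaus~\cite{Rothaus} for logarithmic Sobolev inequalities, and the quartic term is central in Frank's work~\cite{Frank} on degenerate stability. Bakry and Ledoux~\cite{BakryLedoux} compared an abstract Sobolev inequality with that of the sphere by means of test functions $(1+\varepsilon f)^{1-N/2}$. Ours are the second order Taylor polynomials of such functions, with $f$ an eigenfunction. P.~Li~\cite{Li} bounded multiplicities of eigenvalues in terms of Sobolev constants, with non-sharp constants, and our averaging step is the one behind Welch's bound~\cite{Welch}. To our knowledge, the sharp count of Theorem~\ref{Thm:Modes} and its use for symmetry breaking are new. The translation modes are essential: although they are harmless by themselves, they use up $n$ of the $N+1$ available dimensions.

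We do not determine the value of $\Lambda_\star(p)$, nor the exact set of exponents for which $\Lambda_\star(p)<\Lambda_\lin(p)$. For spheres, outside the range of Theorem~\ref{Thm:Explicit}, the exponent $p_\star$ comes from a continuity argument and is not explicit.

\medskip Section~\ref{Sec:Prelim} contains the basic properties of the two thresholds, and Section~\ref{Sec:Existence} deals with existence and coexistence of optimizers. Theorem~\ref{Thm:Modes} is proved in Section~\ref{Sec:Modes}. The two symmetry breaking results are established in Sections~\ref{Sec:First} and~\ref{Sec:Second}, and the proofs are completed in Section~\ref{Sec:Proofs}. Facts about $Q$ are collected in Appendix~\ref{App}.

\medskip\noindent{\bf Notation.} All functions are real valued, and $\|\cdot\|_r$ is the $\mathrm L^r$ norm on the underlying manifold. Averages with respect to the probability measure $\nu$ of Section~\ref{Sec:Modes} are written $\av f$. We set $\Cov(f,h):=\av{fh}-\av f\av h$ and $\Var f:=\Cov(f,f)$.

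\section{Rescaling and preliminary estimates}\label{Sec:Prelim}

As in~\cite{DELT}, we move the parameter to the transverse derivatives. With $t=1/\Lambda$, let
\[
\mathcal G_{t,p}[v]:=\frac{\|\nabla_xv\|_2^2+t\,\|\nabla_yv\|_2^2+\|v\|_2^2}{\|v\|_p^2}\,,\quad c_p(t):=\inf_{v\ne0}\mathcal G_{t,p}[v]\,,\quad K_p:=\|Q\|_p^{p-2}\,.
\]
The substitution $u(x,y)=v(\sqrt\Lambda\,x,y)$ gives
\[
C_{\Lambda,p}=\Lambda^{1-n/N}\,c_p(t)\quad\text{and}\quad C^\star_{\Lambda,p}=\Lambda^{1-n/N}\,K_p\,.
\]
The function $c_p$ is an infimum of nondecreasing affine functions. It is therefore nondecreasing, concave and continuous on $(0,\infty)$, and $c_p\le K_p$. Setting $t_\star:=1/\Lambda_\star$, we conclude that $c_p(t)=K_p$ if and only if $t\ge t_\star$. With $t_\lin:=\mu/\lambda_1$, this gives
\begin{equation}\label{Equiv}
\Lambda_\star<\Lambda_\lin\quad\Longleftrightarrow\quad c_p(t_\lin)<K_p\,.
\end{equation}

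\begin{lemma}\label{Lem:Local}
Let $2<p\le2^*$. If $t<t_\lin$, then $c_p(t)<K_p$. If $t_0>t_\lin$, there is a neighborhood $\mathcal U$ of $Q$ in $\Hs(\R^n\times M)$ such that $\mathcal G_{t,p}\ge K_p$ on $\mathcal U$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
Write $v=\overline v+w$, where $\overline v(x)$ is the average of $v(x,\cdot)$. The functional $\|\cdot\|_p^2$ is of class $C^2$ on $\mathrm L^p\setminus\{0\}$, and its differential at $\overline v$ vanishes on $w$. Hence, as $v\to Q$ in $\Hs$,
\[
K_p\,\|v\|_p^2=K_p\,\|\overline v\|_p^2+(p-1)\int Q^{p-2}\,w^2+o\big(\|w\|_{\Hs}^2\big)\,,
\]
and therefore
\[
\big(\mathcal G_{t,p}[v]-K_p\big)\,\|v\|_p^2=\big(\|\overline v\|_{\Hs}^2-K_p\,\|\overline v\|_p^2\big)+\int w\,(\mathcal L-t\,\Delta_M)\,w+o\big(\|w\|_{\Hs}^2\big)\,.
\]
On functions with zero average over $M$, the lowest eigenvalue of $\mathcal L-t\,\Delta_M$ is $t\,\lambda_1-\mu$. If $t<t_\lin$, we take $\overline v=Q$ and for $w$ a small multiple of a corresponding eigenfunction. If $t=t_0>t_\lin$, the first term on the right is nonnegative, and the second one controls $\|w\|_{\Hs}^2$ because $Q$ is bounded. The case $t\ge t_0$ follows by monotonicity.
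\end{proof}

\section{Existence and coexistence of optimizers}\label{Sec:Existence}

The next lemma is standard. We use the argument of~\cite{CW}, in the form given in~\cite[Section~4]{DEFL}.

\begin{lemma}\label{Lem:Compact}
Let $2<p<2^*$ and $t>0$. Every minimizing sequence for $c_p(t)$ which is normalized in $\mathrm L^p$ has a subsequence that converges in $\Hs$ after translations in $x$. The same is true for $K_p$ on $\R^n$, for any exponent which is subcritical in dimension $n$.
\end{lemma}

\begin{proof}
The sequence is bounded in $\Hs$ and does not tend to zero in $\mathrm L^p$. By Lions' lemma~\cite[Lemma~I.1]{Lions}, after translations a subsequence converges weakly and almost everywhere to some $v\ne0$. Let $a:=\|v\|_p^p\in(0,1]$. Weak convergence and the Brezis-Lieb lemma~\cite{BrezisLieb} give
\[
c_p(t)\ge c_p(t)\,\big(a^{2/p}+(1-a)^{2/p}\big)\,.
\]
Hence $a=1$ and $v$ is an optimizer. The energies converge, so the convergence is strong.
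\end{proof}

\begin{proposition}\label{Prop:Coexist}
Let $2<p<2^*$. Then $\Lambda_\star>0$. If $\Lambda_\star<\Lambda_\lin$, then at $\Lambda=\Lambda_\star$ there are both symmetric and non-symmetric optimizers, and $\Lambda\mapsto C_{\Lambda,p}$ is not differentiable.
\end{proposition}

\begin{proof}
Let $t_j$ increase strictly to $t_\star\in(0,\infty]$, and let $v_j\ge0$ be optimizers for $c_p(t_j)<K_p$ with $\|v_j\|_p=\|Q\|_p$. By Lemma~\ref{Lem:Local},
\begin{equation}\label{NoConv}
\text{if $t_\star>t_\lin$, no subsequence of translates of the $v_j$ converges to $Q$ in $\Hs$.}
\end{equation}

Suppose that $t_\star=\infty$. Then $(v_j)$ is bounded in $\Hs$ and $\|\nabla_yv_j\|_2\to0$. By the Poincar\'e inequality on $M$ and interpolation, $w_j:=v_j-\overline v_j$ tends to $0$ in $\mathrm L^p$. For large $j$ we have
\[
K_p\,\|\overline v_j\|_p^2+\|w_j\|_{\Hs}^2\le\|\overline v_j\|_{\Hs}^2+\|w_j\|_{\Hs}^2\le K_p\,\|Q\|_p^2\,.
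\]
Thus $w_j\to0$ in $\Hs$, and $(\overline v_j)$ is minimizing for $K_p$. By Lemma~\ref{Lem:Compact} and the uniqueness of $Q$, this contradicts~\eqref{NoConv}.

Now let $t_\lin<t_\star<\infty$. Then $(v_j)$ is minimizing for $c_p(t_\star)=K_p$. By Lemma~\ref{Lem:Compact}, a subsequence converges after translations to an optimizer $v$, and $v$ is not symmetric by~\eqref{NoConv}. The function $Q$ is another optimizer. Finally, $c_p$ is constant for $t\ge t_\star$, whereas
\[
c_p(t)\le K_p-(t_\star-t)\,\|\nabla_yv\|_2^2\,\|v\|_p^{-2}\quad\text{for}\quad t<t_\star\,.\qedhere
\]
\end{proof}

\section{A sharp bound on the number of zero modes}\label{Sec:Modes}

In this section $u$ is an optimizer for~\eqref{S}, normalized by~\eqref{EL}.

\subsection{Dividing by the optimizer}

Let $\nu$ be the probability measure on $X$ with density $u^p/\|u\|_p^p$, and define
\[
\Gamma(f,h):=\frac{u^{2-p}}{p-2}\,\nabla f\cdot\nabla h\,,\quad\mathcal E(f,h):=\av{\Gamma(f,h)}\,.
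\]
We abbreviate $\Gamma(f)=\Gamma(f,f)$, and similarly for other bilinear forms. For $f\in C_c^\infty(X)$, an integration by parts and~\eqref{EL} give
\[
\int_X\big(|\nabla(uf)|^2+V\,(uf)^2\big)=\|u\|_p^p\,\Big((p-2)\,\mathcal E(f)+\av{f^2}\Big)\,.
\]
Since $X$ is complete, $C_c^\infty(X)$ is dense in $\Hs(X)$. Hence $\mathcal H:=\{w/u:w\in\Hs(X)\}$ is the closure of $C_c^\infty(X)$ for the norm $(\mathcal E(f)+\av{f^2})^{1/2}$. It contains the constants and is stable under composition with Lipschitz functions. Its bounded elements form a dense subspace which is closed under products. Inequality~\eqref{S} becomes
\begin{equation}\label{Tight}
\mathcal E(f)\ge\frac{\av{|f|^p}^{2/p}-\av{f^2}}{p-2}\quad\forall\,f\in\mathcal H\,.
\end{equation}
Moreover, $z\in\mathcal Z(u)$ if and only if $\zeta=z/u\in\mathcal H$ satisfies
\begin{equation}\label{Eigen}
\mathcal E(\zeta,f)=\av{\zeta f}\quad\forall\,f\in\mathcal H\,.
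\end{equation}
Let $\mathcal V$ be the space of such functions $\zeta$. They are smooth, and $\av\zeta=0$.

\begin{lemma}\label{Lem:Bounded}
Every $\zeta\in\mathcal V$ is bounded.
\end{lemma}

\begin{proof}
This is Moser's iteration. Assume that $\av{|\zeta|^{2a}}<\infty$ for some $a\ge1$, and let $\zeta_T$ be the truncation of $\zeta$ at the levels $\pm T$. Choosing $f=|\zeta_T|^{2a-2}\,\zeta_T$ in~\eqref{Eigen}, we find
\[
\mathcal E\big(|\zeta_T|^a\big)\le\frac{a^2}{2a-1}\av{|\zeta|^{2a}}\le a\av{|\zeta|^{2a}}\,.
\]
By~\eqref{Tight} and monotone convergence, $\av{|\zeta|^{ap}}^{2/p}\le(1+(p-2)\,a)\av{|\zeta|^{2a}}$. We iterate with $a_j=(p/2)^j$ and note that $\prod_j(1+(p-2)\,a_j)^{1/(2a_j)}$ is finite.
\end{proof}

\subsection{A fourth moment inequality}

The second variation of~\eqref{Tight} is the form
\[
\mathcal B(f,h):=\mathcal E(f,h)-\Cov(f,h)\,.
\]

\begin{lemma}\label{Lem:Quartic}
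For all $h\in\mathcal H$ and $\zeta\in\mathcal V$, we have $\mathcal B(h)\ge0$ and
\begin{equation}\label{F}
\mathcal F(\zeta,h):=\mathcal B(h)-(p-1)\Cov(\zeta^2,h)-\frac{(p-1)(p-3)}{12}\av{\zeta^4}+\frac{(p-1)^2}4\av{\zeta^2}^2\ge0\,.
\end{equation}
\end{lemma}

\begin{proof}
Both quantities are continuous in $h$ and do not change when a constant is added to $h$. We may therefore assume that $h$ is bounded and $\av h=0$. If $\delta\in\mathcal H$ is uniformly small and $\av\delta=0$, a Taylor expansion of~\eqref{Tight} with $f=1+\delta$ gives
\[
\mathcal B(\delta)\ge\frac{p-1}3\av{\delta^3}+\frac{(p-1)(p-3)}{12}\av{\delta^4}-\frac{(p-1)^2}4\av{\delta^2}^2+O\big(\|\delta\|_\infty^5\big)\,.
\]
The choice $\delta=\varepsilon\,h$ shows that $\mathcal B(h)\ge0$. Next we take $\delta=\varepsilon\,\zeta+\varepsilon^2\,h$, which is admissible by Lemma~\ref{Lem:Bounded}. By~\eqref{Eigen} we have $\mathcal B(\delta)=\varepsilon^4\,\mathcal B(h)$, and so
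\[
-\frac{p-1}3\av{\zeta^3}\varepsilon^3+\mathcal F(\zeta,h)\,\varepsilon^4+O\big(|\varepsilon|^5\big)\ge0\,.
\]
Since $\varepsilon$ can have either sign, $\av{\zeta^3}=0$, and~\eqref{F} follows.
\end{proof}

The optimal $h$ in~\eqref{F} is not known in general. However, the chain rule lets us evaluate $\mathcal F$ on multiples of $\zeta^2$ in terms of moments alone.

\begin{proposition}\label{Prop:Kurtosis}
Every $\zeta\in\mathcal V$ satisfies
\begin{equation}\label{Kurtosis}
\av{\zeta^4}\le3\,\frac{N+1}{N+3}\av{\zeta^2}^2\,.
\end{equation}
In case of equality,
\begin{equation}\label{Gradient}
N\,\Gamma(\zeta)+\zeta^2=(N+1)\av{\zeta^2}\quad\text{everywhere on }X\,.
\end{equation}
\end{proposition}

\begin{proof}
By the chain rule and~\eqref{Eigen},
\[
\mathcal E(\zeta^2)=4\av{\zeta^2\,\Gamma(\zeta)}=\tfrac43\,\mathcal E(\zeta,\zeta^3)=\tfrac43\av{\zeta^4}\,,
\]
so that
\begin{equation}\label{Bsquare}
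\mathcal B(\zeta^2)=\tfrac13\av{\zeta^4}+\av{\zeta^2}^2\,.
\end{equation}
Let us take $h=\frac p4\,\zeta^2$ in~\eqref{F}. The coefficients of $\av{\zeta^2}^2$ and of $\av{\zeta^4}$ are, respectively,
\begin{align*}
\frac{p^2}{16}+\frac{p\,(p-1)}4+\frac{(p-1)^2}4&=\frac{(3p-2)^2}{16}\,,\\
\frac{p^2}{48}-\frac{p\,(p-1)}4-\frac{(p-1)(p-3)}{12}&=-\,\frac{(3p-2)(5p-6)}{48}\,.
\end{align*}
This proves~\eqref{Kurtosis}, because $\frac{3p-2}{5p-6}=\frac{N+1}{N+3}$.

If equality holds, then $\frac p4\,\zeta^2$ minimizes $\mathcal F(\zeta,\cdot)$. Hence, for all $f\in C_c^\infty(X)$, we have $\frac p2\,\mathcal B(\zeta^2,f)=(p-1)\Cov(\zeta^2,f)$, that is,
\[
\mathcal E(\zeta^2,f)=\frac{3p-2}p\,\Cov(\zeta^2,f)=2\,\frac{N+1}N\av{f\,\big(\zeta^2-\av{\zeta^2}\big)}\,.
\]
On the other hand,
\[
\mathcal E(\zeta^2,f)=2\,\mathcal E(\zeta,\zeta f)-2\av{f\,\Gamma(\zeta)}=2\av{f\,\big(\zeta^2-\Gamma(\zeta)\big)}\,.
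\]
Comparing the two expressions gives~\eqref{Gradient}.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Modes}}\label{Sec:ProofModes}

\subsubsection*{$\rhd$ First step} Let $\zeta_1,\dots,\zeta_D\in\mathcal V$ be orthonormal in $\mathrm L^2(\nu)$ and set $R:=\sum_i\zeta_i^2$, so that $\av R=D$. We apply~\eqref{Kurtosis} to $\zeta=\sum_ia_i\,\zeta_i$ and average with respect to a standard Gaussian vector $a\in\R^D$. At each point of $X$ the average of $\zeta^4$ is $3\,R^2$. The average of $\av{\zeta^2}^2=|a|^4$ is $D\,(D+2)$. Therefore
\begin{equation}\label{Count}
D^2=\av R^2\le\av{R^2}\le\frac{N+1}{N+3}\,D\,(D+2)\,,
\end{equation}
which implies $D\le N+1$.

\subsubsection*{$\rhd$ Second step} If $D=N+1$, both inequalities in~\eqref{Count} are equalities. The first one shows that $R\equiv N+1$, so
\[
\Phi:=(N+1)^{-1/2}\,(\zeta_1,\dots,\zeta_{N+1})
\]
maps $X$ into $\Sp^N$. The second one shows that~\eqref{Kurtosis} is an equality for every $a$. Polarizing~\eqref{Gradient}, we obtain
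\[
N\,\Gamma(\Phi_i,\Phi_j)=\delta_{ij}-\Phi_i\,\Phi_j\,.
\]
The left side is the inner product of $d\Phi_i$ and $d\Phi_j$ for the metric $\overline g$. The right side is the matrix of the orthogonal projection onto $T_\Phi\Sp^N$. Thus $d\Phi$ has rank $N$, so $N\le d$ and hence $N=d$. The same identity then says that $d\Phi$ is an isometry at every point.\qed

\section{A first symmetry breaking result}\label{Sec:First}

\begin{proposition}\label{Prop:First}
Under the assumptions of Theorem~\ref{Thm:Main}, we have $c_p(t_\lin)<K_p$ for all $p\in[p_0,2^*]$.
\end{proposition}

\begin{proof}
Suppose that $c_p(t_\lin)=K_p$. Then, for $\Lambda=\Lambda_\lin$, the function $u=u_\Lambda$ is an optimizer for~\eqref{S} on $X=\R^n\times M$ with $V=\Lambda$. Let $\phi>0$ be a ground state of $\mathcal L$, and let $Y_1,\dots,Y_k$ be an orthonormal basis of the eigenspace of $\lambda_1$. The functions
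\begin{equation}\label{Modes}
\partial_{x_j}u\quad(1\le j\le n)\quad\text{and}\quad\phi\big(\sqrt\Lambda\,x\big)\,Y_i(y)\quad(1\le i\le k)
\end{equation}
are linearly independent elements of $\mathcal Z(u)$. The condition $p\ge p_0$ means that $N+1\le n+k$. We are therefore in the equality case of Theorem~\ref{Thm:Modes}. Thus $N=d$, $k=m+1$, the functions~\eqref{Modes} span $\mathcal Z(u)$, and $\overline g$ has constant curvature.

\smallskip\noindent$\rhd$ \emph{The case $n\ge2$.} Write $\overline g=w^{-2}g$, where $w$ is a constant multiple of $u^{-2/(d-2)}$. It depends only on $r=|x|$. By the formula for a conformal change of metric,
\[
\operatorname{Ric}_{\overline g}=\operatorname{Ric}_g+(d-2)\,w^{-1}\,\nabla^2w+\rho\,g
\]
for some function $\rho$. The left side is proportional to $g$, and $\operatorname{Ric}_g$ vanishes on vectors tangent to $\R^n$. So the Hessian of $w$ in $\R^n$ is a multiple of the identity at each point. As $n\ge2$, this means that $w''=w'/r$, that is, $w=a+b\,r^2$. This contradicts the exponential decay of $Q$.

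\smallskip\noindent$\rhd$ \emph{The case $n=1$.} Here $m\ge2$. After division by $u$, the functions~\eqref{Modes} are orthogonal in $\mathrm L^2(\nu)$. Once normalized, they can serve as the components of the map $\Phi$ of Section~\ref{Sec:ProofModes}. Since $u'(0)=0$, the restriction of $\Phi$ to $\{0\}\times M$ takes its values in an equator $\Sp^m$. It is a local isometry for a constant multiple of the metric of $M$. As $M$ is closed and $\Sp^m$ is simply connected, $M$ is a round sphere, which we have excluded.
\end{proof}

\section{A second symmetry breaking result}\label{Sec:Second}

When $M=\Sp^1$ and $n$ is large, we can use a single transverse mode in~\eqref{F}, provided that $h$ includes the generator of the scaling $\Lambda\mapsto u_\Lambda$.

\begin{proposition}\label{Prop:Second}
If $M=\Sp^1$, $N>6$ and~\eqref{Cond} holds, then $c_p(t_\lin)<K_p$.
\end{proposition}

\begin{proof}
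Suppose that $c_p(t_\lin)=K_p$. After a dilation, $u=Q$ is an optimizer for~\eqref{S} with $V=1$ on the product of $\R^n$ with a circle of radius $\mu^{-1/2}$. Let $\theta$ be the angle on this circle. We use the notation of Section~\ref{Sec:Modes} and set
\[
\varphi:=\frac\phi Q\,,\quad\zeta:=\sqrt2\,\varphi\cos\theta\in\mathcal V\,,\quad\sigma:=\frac2{p-2}+\frac{x\cdot\nabla Q}Q\,,\quad f:=Q^{-\frac{p-2}2}\,,
\]
with $\phi$ normalized by $\av{\varphi^2}=1$. The functions $\sigma$ and $f$ belong to $\mathcal H$, by the decay properties of $Q$ and because $p<3$. Let $\beta:=\av{\varphi^4}$. Since $\av{\zeta^4}=\frac32\,\beta$, Inequality~\eqref{Kurtosis} gives $1\le\beta\le2$.

\smallskip\noindent$\rhd$ \emph{First step: identities.} By~\eqref{Pohozaev} and integrations by parts,
\[
\av{f^2}=\frac\gamma N\,,\quad\overline\sigma:=\av\sigma=\frac2{p-2}\,\frac\gamma N\le\frac\gamma2\,,\quad\av{\sigma f^2}=\frac\gamma N\,\frac{\gamma-2}2\,.
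\]
At $\Lambda=1$ we have $\partial_\Lambda u_\Lambda=\frac12\,Q\,\sigma$, so $\mathcal L(Q\,\sigma)=-2\,Q$. It follows that
\begin{equation}\label{Bsigma}
\mathcal B(\sigma)=-\frac2{p-2}\av{\sigma f^2}+\overline\sigma^2=\frac nN\,\overline\sigma\le\frac\gamma2\,.
\end{equation}
The lowest eigenvalue of $-\Delta+\Lambda-(p-1)\,u_\Lambda^{p-2}$ on $\R^n$ is $-\mu\,\Lambda$. Differentiating at $\Lambda=1$, we find
\begin{equation}\label{FH}
(p-1)\av{\varphi^2\sigma}=\frac2{p-2}\,(1+\mu)\av{\varphi^2f^2}\,.
\end{equation}
Using $Q$ as a test function for $\mathcal L$ gives $\mu\ge(p-2)\,N/\gamma$.

\smallskip\noindent$\rhd$ \emph{Second step: $f$ is almost constant.} Multiplying~\eqref{Q} by $Q^{3-p}$, we obtain
\[
(3-p)\int_{\R^n}Q^{2-p}\,|\nabla Q|^2\,dx\le\int_{\R^n}Q^2\,dx\,.
\]
Together with $\mathcal B(f)\ge0$, this yields
\[
\Var f\le\mathcal E(f)\le\eta\av{f^2}\quad\text{with}\quad\eta:=\frac{p-2}{4\,(3-p)}=\frac1{N-6}\,.
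\]
Note that $\sqrt\eta<2/5$ by~\eqref{Cond}. Since $\Var(\varphi^2)=\beta-1\le1$, we deduce that
\[
\av{\varphi^2f^2}\ge\av{\varphi^2f}^2\ge\Big(\av f-\sqrt{\Var f}\Big)^2\ge\big(\sqrt{1-\eta}-\sqrt\eta\big)^2\av{f^2}\ge\big(1-2\sqrt\eta\big)\,\frac\gamma N\,.
\]
Let $A:=(p-1)\Cov(\zeta^2,\sigma)=(p-1)\big(\av{\varphi^2\sigma}-\overline\sigma\big)$. By~\eqref{FH} and the lower bound on $\mu$,
\[
A\ge(\overline\sigma+2)\,\big(1-2\sqrt\eta\big)-(p-1)\,\overline\sigma\ge2-(\gamma+4)\sqrt\eta-\frac{2\,\gamma}N\,.
\]
As $p-1=\frac{N+2}{N-2}$, Condition~\eqref{Cond} implies that
\begin{equation}\label{Abound}
A>\tfrac12\sqrt{3\,\gamma}\,(p-1)\,.
\end{equation}

\smallskip\noindent$\rhd$ \emph{Third step: the test function.} Let $h_2:=\varphi^2\cos2\theta$, so that $\zeta^2=\varphi^2+h_2$ and $\Cov(\zeta^2,h_2)=\beta/2$. The function $h_2$ is $\mathcal B$-orthogonal to functions of $x$ alone. Hence, by~\eqref{Bsquare} and $\mathcal B(\varphi^2)\ge0$,
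\[
\mathcal B(h_2)\le\mathcal B(\zeta^2)=\tfrac12\,(\beta+2)\,.
\]
We choose $h=\frac{(p-1)\,\beta}{2\,(\beta+2)}\,h_2+\frac A\gamma\,\sigma$ in~\eqref{F}. Using~\eqref{Bsigma} and $3-p\le p-1$, we get
\[
0\le\mathcal F(\zeta,h)\le(p-1)^2\left(\frac14+\frac\beta8-\frac{\beta^2}{8\,(\beta+2)}\right)-\frac{A^2}{2\,\gamma}\,.
\]
The bracket equals $\frac14+\frac\beta{4\,(\beta+2)}$, which is at most $\frac38$. This contradicts~\eqref{Abound}.
\end{proof}

\section{Proof of the main results}\label{Sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
By Proposition~\ref{Prop:First} and~\eqref{Equiv}, we have $\Lambda_\star(p)<\Lambda_\lin(p)$ for all $p\in[p_0,2^*]$. By density, there is a function $v\in C_c^\infty(\R^n\times M)$ such that
\[
\mathcal G_{t_\lin(p),p}[v]<K_p
\]
for $p=p_0$. Since $m\ge1$, the exponent $p_0$ is subcritical in dimension $n$. By Lemma~\ref{Lem:Continuity} below, both sides are continuous in $p$, so the inequality persists on an interval $(p_\star,p_0]$. Property~(i) now follows from~\eqref{Equiv} and Lemma~\ref{Lem:Local}, and Property~(ii) from Proposition~\ref{Prop:Coexist}.
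\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Sphere}]
For $M=\Sp^m$ we have $k=m+1$ and $p_0=2^*$, so Theorem~\ref{Thm:Main} applies if $n\ge2$. The validity of~\eqref{DEL} for $n=1$ is the result of~\cite{DEL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Explicit}]
The first assertion follows from~\eqref{Equiv} and Propositions~\ref{Prop:Second} and~\ref{Prop:Coexist}. The left side of~\eqref{Cond} is increasing in $\gamma$ and decreasing in $N$. If $p\ge2+4/d$ and $n\ge250$, then $\gamma\le3$ and $N\ge251$, so it is at most $1.525+0.448+0.024<2$. If $p\ge2+4/(d+2)$, then $\gamma\le5$, and it is at most $\sqrt{15}/2+o(1)$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Slab}]
By even reflection, a function on $\Sigma_L$ gives a function on the product of $\R^{d-1}$ with a circle of length $2L$, with twice the energy and twice the integral of $|u|^p$. Conversely, given a function on this product, we can cut the circle into two half circles that each carry half of $\int|u|^p$. One of them carries at most half of the energy. Hence $Q$ is a minimizer on $\Sigma_L$ if and only if it is a minimizer on the product. After a dilation, this means that $L^2/\pi^2\le\Lambda_\star$. Thus
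\[
L_\star=\pi\sqrt{\Lambda_\star}<\pi/\sqrt\mu\,.
\]
For $\Lambda_\star<\Lambda<\Lambda_\lin$, Lemma~\ref{Lem:Compact} provides a positive optimizer on $\R^{d-1}\times\Sp^1$, which is not symmetric. After rescaling, it lifts to a solution on $\R^d$ with period $2\pi\sqrt\Lambda<2\pi/\sqrt\mu$.
\end{proof}

\appendix
\section{The optimizer among symmetric functions}\label{App}

Let $p>2$ be subcritical in dimension $n$, that is, $N>n$. We use the following classical facts.

Equation~\eqref{Q} has a positive solution $Q=Q_p\in\Hs(\R^n)$, which is radial and unique up to translations~\cite{GNN,Kwong}. It decays exponentially together with its derivatives, and $|\nabla Q|/Q$ is bounded. The optimizers of $\|v\|_{\Hs}^2\ge K_p\,\|v\|_p^2$ on $\R^n$ are the multiples of the translates of $Q$. The equation and Pohozaev's identity give
\begin{equation}\label{Pohozaev}
\int_{\R^n}|\nabla Q|^2\,dx=\frac nN\int_{\R^n}Q^p\,dx\quad\text{and}\quad\int_{\R^n}Q^2\,dx=\frac{N-n}N\int_{\R^n}Q^p\,dx\,.
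\end{equation}

\begin{lemma}\label{Lem:Continuity}
The numbers $K_p$ and $\mu$ depend continuously on the subcritical exponent $p$.
\end{lemma}

\begin{proof}
By H\"older's inequality, $-\log K_p$ is a supremum of convex functions of $1/p$. It is finite, and hence continuous.

Let $p_j\to p$. The norms $\|Q_{p_j}\|_{\Hs}^2=K_{p_j}^{p_j/(p_j-2)}$ converge to $\|Q_p\|_{\Hs}^2$. The functions $r\mapsto\int Q_{p_j}^r\,dx$ are convex and uniformly bounded near $p$, so they are equicontinuous there. Thus $(Q_{p_j})$ is minimizing for $K_p$. By Lemma~\ref{Lem:Compact}, a subsequence converges to $Q_p$ in $\Hs$ after translations, which do not affect $\mu$.

Passing to a further subsequence, we may assume that the convergence holds almost everywhere and that the sequence is dominated by some $F\in\Hs(\R^n)$. For small $\delta>0$ and large $j$,
\[
Q_{p_j}^{p_j-2}\le F^{p-2-\delta}+F^{p-2+\delta}\in\mathrm L^{p/(p-2)}(\R^n)\,.
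\]
So the potentials $(p_j-1)\,Q_{p_j}^{p_j-2}$ converge to $(p-1)\,Q_p^{p-2}$ in $\mathrm L^{p/(p-2)}$. Since
\[
\Big|\int_{\R^n}W\,v^2\,dx\Big|\le K_p^{-1}\,\|W\|_{p/(p-2)}\,\|v\|_{\Hs}^2
\]
for any potential $W$, the lowest eigenvalues converge as well.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BakryLedoux} D.~Bakry and M.~Ledoux, \emph{Sobolev inequalities and Myers's diameter theorem for an abstract Markov generator}, Duke Math. J. 85 (1996), 253--270.

\bibitem{BW} H.~Berestycki and J.~Wei, \emph{On least energy solutions to a semilinear elliptic equation in a strip}, Discrete Contin. Dyn. Syst. 28 (2010), 1083--1099.

\bibitem{BrezisLieb} H.~Brezis and E.~H.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{CW} F.~Catrina and Z.-Q.~Wang, \emph{On the Caffarelli-Kohn-Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions}, Comm. Pure Appl. Math. 54 (2001), 229--258.

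\bibitem{Dancer} E.~N.~Dancer, \emph{New solutions of equations on $\R^n$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 30 (2001), 535--563.

\bibitem{DTWW} S.~Deng, X.~Tian, J.~Wei and Y.~Wu, \emph{On the classification and stability of minimizers to the second-order Caffarelli-Kohn-Nirenberg inequalities up to the Felli-Schneider curve}, arXiv:2612.32711.

\bibitem{DEFL} J.~Dolbeault, M.~J.~Esteban, R.~L.~Frank and M.~Loss, \emph{The CKN inequality for spinors: symmetry and symmetry breaking}, arXiv:2504.16909.

\bibitem{DEL} J.~Dolbeault, M.~J.~Esteban and M.~Loss, \emph{Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces}, Invent. Math. 206 (2016), 397--440.

\bibitem{DELT} J.~Dolbeault, M.~J.~Esteban, M.~Loss and G.~Tarantello, \emph{On the symmetry of extremals for the Caffarelli-Kohn-Nirenberg inequalities}, Adv. Nonlinear Stud. 9 (2009), 713--726.

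\bibitem{DETT} J.~Dolbeault, M.~J.~Esteban, G.~Tarantello and A.~Tertikas, \emph{Radial symmetry and symmetry breaking for some interpolation inequalities}, Calc. Var. Partial Differential Equations 42 (2011), 461--485.

\bibitem{FLZ} S.~Fan, G.-D.~Li and J.~Zhang, \emph{Symmetry and symmetry breaking for the general-$p$ Caffarelli-Kohn-Nirenberg inequality}, arXiv:2611.38792.

\bibitem{FS} V.~Felli and M.~Schneider, \emph{Perturbation results of critical elliptic equations of Caffarelli-Kohn-Nirenberg type}, J. Differential Equations 191 (2003), 121--142.

\bibitem{Frank} R.~L.~Frank, \emph{Degenerate stability of some Sobolev inequalities}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 39 (2022), 1459--1484.

\bibitem{GNN} B.~Gidas, W.-M.~Ni and L.~Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Adv. in Math. Suppl. Stud. 7A, Academic Press, 1981, 369--402.

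\bibitem{Kwong} M.~K.~Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{Li} P.~Li, \emph{On the Sobolev constant and the $p$-spectrum of a compact Riemannian manifold}, Ann. Sci. \'Ecole Norm. Sup. (4) 13 (1980), 451--468.

\bibitem{Lions} P.-L.~Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part~2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

\bibitem{PR} R.~H.~L.~Pedrosa and M.~Ritor\'e, \emph{Isoperimetric domains in the Riemannian product of a circle with a simply connected space form and applications to free boundary problems}, Indiana Univ. Math. J. 48 (1999), 1357--1394.

\bibitem{Rothaus} O.~S.~Rothaus, \emph{Diffusion on compact Riemannian manifolds and logarithmic Sobolev inequalities}, J. Funct. Anal. 42 (1981), 102--109.

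\bibitem{TTV} S.~Terracini, N.~Tzvetkov and N.~Visciglia, \emph{The nonlinear Schr\"odinger equation ground states on product spaces}, Anal. PDE 7 (2014), 73--96.

\bibitem{Trudinger} N.~S.~Trudinger, \emph{Remarks concerning the conformal deformation of Riemannian structures on compact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (3) 22 (1968), 265--274.

\bibitem{Welch} L.~R.~Welch, \emph{Lower bounds on the maximum cross correlation of signals}, IEEE Trans. Inform. Theory 20 (1974), 397--399.

\end{thebibliography}
\end{document}
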